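\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KL}{\mathrm{KL}}

\title{Rationally Inattentive Outcome Tests:\\ Telling Becker from Arrow and Phelps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Outcome tests look for prejudice in the performance of the people a decision maker selects. They suffer from the infra-marginality problem: prejudice shows at the margin, while data record averages. I solve this problem for a principal who chooses among competing candidates and allocates her attention optimally. Under mutual information costs, an exponential average of the winners' productivity differs across groups by exactly the principal's prejudice, whatever the skill distributions. Given the attention cost and independent skills, the winners' records also identify every group's skill distribution, and reveal whether the skill gap can be self-fulfilling. No other smooth, uniformly posterior separable cost admits an exact test.
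\end{abstract}

\section{Introduction}

This paper offers a test for prejudice that needs only the records of the people who were hired. It applies when candidates compete for a position, when groups differ arbitrarily in skill, and when those differences are themselves a response to discrimination.

A group may be hired less often because employers dislike it \citep{becker57}, because they draw different inferences about it \citep{phelps72}, or because its members expect poor treatment and invest less \citep{arrow73}. The standard way to isolate the first explanation is the outcome test \citep{becker93}. A prejudiced employer demands more of the group she dislikes, so its marginal hire should be more productive. But the analyst cannot tell which hires were marginal, and averages depend on how far above the bar the others stood. This is the \emph{infra-marginality problem} \citep{ayres02,simoiu17}. It is compounded by the fact that the productivity of rejected candidates is never seen.

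Existing remedies use instruments, comparisons across decision makers, outcomes of the rejected, or restrictions on the distributions of risk and on individual behavior (Section~\ref{sec:lit}). To my knowledge, it has remained open whether prejudice in a competition can be measured from the winners alone, with none of these aids. If the employer's signals are exogenous and unrestricted, it cannot: any data are consistent with prejudice in either direction (Proposition~\ref{prop:exo}).

I approach the problem with the idea of \citet{el22}. In their promotion contest, information about each group is chosen by a rationally inattentive principal in response to what the groups have invested. They use this link to explain how discrimination arises. I use it to remove the freedom that defeats the outcome test. Signals may still differ sharply across groups, but they must all solve one attention problem.

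Let $\lambda$ be the unit cost of attention, and let $H_i$ be the distribution of productivity among the hires from group $i$. The test compares the numbers
\[
m_\lambda(H_i)=-\lambda\ln\int e^{-\theta/\lambda}\,dH_i(\theta).
\]
The results carry three messages.

First, the gap in $m_\lambda$ between two groups equals the gap in the principal's distaste for them (Theorem~\ref{thm:test}). When productivity is binary, the sign of this gap does not depend on $\lambda$, and the ordinary comparison of success rates is valid. With richer outcomes, the ordinary comparison can convict an unprejudiced principal.

Second, the winners reveal the losers. For each $\lambda$, any data on winners are generated by exactly one profile of prejudice and independent skill distributions (Theorem~\ref{thm:id}). The test therefore extracts all that the data say about prejudice. The recovered distributions also show whether identical candidates could have chosen them in equilibrium (Proposition~\ref{prop:arrow}).

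Third, the solution reaches as far as an exact test can. Among smooth, uniformly posterior separable attention costs, only mutual information admits a statistic of the winners' outcomes that an unprejudiced principal always equalizes. That statistic is essentially unique (Theorem~\ref{thm:nec}).

These are results about a model of the principal. They assume correct beliefs and a common attention cost, and the size of prejudice cannot be found without $\lambda$. Section~\ref{sec:disc} discusses these limits. Section~\ref{sec:ext} allows for several hires and for free information that the analyst does not observe.

\section{Model}\label{sec:model}

A principal faces $n\ge2$ candidates. Candidate $i$ has productivity $\theta_i\in[0,1]$, and the profile $\theta=(\theta_1,\dots,\theta_n)$ has a distribution $P$ that the principal knows. I leave $P$ unrestricted. It may reflect innate differences, or investments made in any equilibrium of a larger game.

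Hiring $i$ gives the principal $u_i=\theta_i-d_i$, where $d_i\in\mathbb R$ is a \emph{penalty}. She is \emph{prejudiced against $i$ relative to $j$} if $d_i>d_j$, and \emph{unprejudiced} if all penalties are equal. Her menu $\A$ is either $\{1,\dots,n\}$, in which case hiring is \emph{forced}, or $\{0,1,\dots,n\}$, where option $0$ leaves the position empty and pays $u_0=0$.

The principal can acquire any signal about $\theta$, at a cost of $\lambda>0$ times the mutual information between the two. Replacing a signal by the decision it induces cannot raise this cost. Her strategy is therefore a \emph{rule} $\pi:[0,1]^n\to\Delta(\A)$, chosen to maximize
\[
\E[u_a]-\lambda I(\theta;a),\qquad a\sim\pi(\theta).
\]
With two candidates, binary productivity, forced hiring and no penalties, this is the principal's problem in \citet{el22}.

An analyst watches many independent repetitions of the decision. He learns the probability $q_a$ of each option, and the distribution $H_i$ of $\theta_i$ conditional on $i$ being hired. He does not observe $P$, the penalties, the rule, or the productivity of anyone who is rejected. I call $(q,H)$ the \emph{data}, and say that they are \emph{interior} if $q_a>0$ for all $a\in\A$. Each label $i$ can be read as a demographic group.

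\section{Results}\label{sec:results}

I begin with a benchmark and two definitions. The main results follow, and then the analysis behind them. Omitted proofs are in Appendix~\ref{sec:proofs}.

\subsection{Preliminaries}

The benchmark is the infra-marginality problem as it appears in a competition.

\begin{proposition}\label{prop:exo}
Take any interior data with forced hiring, and any penalties such that $\max_{i,j}|d_i-d_j|<\min_i\int\theta\,dH_i$. There are independent productivities and independent exogenous signals under which a principal with these penalties optimally generates the data.
\end{proposition}

The following statistic will take the place of the marginal hire.

\begin{definition}
The \emph{adjusted mean} of a distribution $H$ on $[0,1]$ is $m_\lambda(H)=-\lambda\ln\int e^{-\theta/\lambda}\,dH(\theta)$.
\end{definition}

It lies between the lowest point of the support of $H$ and the mean of $H$. It approaches the first as $\lambda\to0$ and the second as $\lambda\to\infty$.

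I shall also ask which other attention costs permit a test. For this purpose, fix a finite set $\Omega$ of at least four states, which is the number needed to describe two binary candidates. Let $c:\Delta(\Omega)\to\mathbb R$ be continuous and convex. Suppose that on the interior of the simplex it is twice continuously differentiable, with a Hessian that is positive definite along the simplex. Under the \emph{uniformly posterior separable} cost $c$, a signal that moves the prior $p_0$ to a random posterior $p$ costs $\E[c(p)]-c(p_0)$. A \emph{contest} consists of a full-support prior and productivities $u_1,u_2:\Omega\to[0,1]$, with forced hiring and no penalties. Write $\delta_x$ for the point mass at $x$.

\begin{definition}
A real-valued function $\Phi$ of distributions on $[0,1]$ is an \emph{exact test} for $c$ if
\begin{enumerate}
\item[(i)] $\Phi(\delta_x)\ne\Phi(\delta_y)$ whenever $x\neq y$; and
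\item[(ii)] $\Phi(H_1)=\Phi(H_2)$ in every contest, under every optimal strategy that hires both candidates with positive probability.
\end{enumerate}
\end{definition}

Condition (i) excludes trivial statistics. Condition (ii) says that an unprejudiced principal is never accused. The function $\Phi$ may depend on $c$, and it need be neither linear nor continuous.

\subsection{Main results}

The first result is the test.

\begin{theorem}\label{thm:test}
For any $P$, any penalties and any optimal rule, there is a number $b$ such that
\[
m_\lambda(H_i)=d_i+b\qquad\text{for every candidate $i$ with $q_i>0$.}
\]
In particular, $d_i-d_j=m_\lambda(H_i)-m_\lambda(H_j)$ whenever both candidates are sometimes hired. If $q_0>0$, then $b=0$.
\end{theorem}

The second recovers the rest of the model, and shows that the model places no further restriction on the data.

\begin{theorem}\label{thm:id}
Fix $\lambda>0$ and any interior data. There is exactly one pair, consisting of a penalty vector $d$ and a product distribution $P=F_1\otimes\dots\otimes F_n$, for which an optimal rule generates the data. When hiring is forced, $d$ is understood up to a common additive constant.
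\end{theorem}

The third determines when an exact test exists.

\begin{theorem}\label{thm:nec}
An exact test for $c$ exists if and only if, for some $\lambda>0$, the function $c(p)-\lambda\sum_\omega p_\omega\ln p_\omega$ is affine. In that case, every exact test is a one-to-one function of $m_\lambda$ on the distributions with at most $|\Omega|$ support points.
\end{theorem}

Table~\ref{tab} illustrates. Its left panel uses the numerical example of \citet{el22}, in which Michael has invested more than Wendy and the principal is unprejudiced. In the right panel the two are equally skilled and the principal dislikes Wendy. Hiring rates cannot tell the panels apart, but the winners' records can.

\begin{table}[ht]
\centering
\caption{Two sources of one hiring gap; binary productivity, $\lambda=.3$.}\label{tab}
\begin{tabular}{|l|cc|cc|}
\hline
&\multicolumn{2}{c|}{Statistical}&\multicolumn{2}{c|}{Prejudice}\\
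&Michael&Wendy&Michael&Wendy\\ \hline
$\Pr(\theta_i=1)$&.80&.60&.70&.70\\
Penalty $d_i$&0&0&0&.22\\
Hiring rate $q_i$&.74&.26&.74&.26\\
$\Pr(\theta_i=1\mid i\text{ hired})$&.90&.90&.85&.95\\ \hline
\end{tabular}
\end{table}

In the left panel, Wendy loses most ties, which suggests that she should be the better hire when she does win. She is not. The principal scrutinizes her just enough to offset her weaker prior, and further scrutiny would not be worth its cost. In the right panel, the principal needs extra evidence to overcome her own distaste, and that evidence shows up in Wendy's performance.

\subsection{Analysis}

\paragraph{The principal's rule.} Write $z_a=e^{u_a/\lambda}$, and for $q\in\Delta(\A)$ let $S=\sum_aq_az_a$. The following lemma is due to \citet{mm15} and \citet{cdl19}. It holds for any finite menu, any state space and any bounded payoffs.

\begin{lemma}\label{lem:logit}
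A rule with choice probabilities $q$ is optimal if and only if $\pi_a=q_az_a/S$ almost surely and
\begin{equation}\label{eq:kkt}
\E[z_a/S]\le1\ \text{ for all $a$, with equality if $q_a>0$.}
\end{equation}
Moreover, if $q$ satisfies \eqref{eq:kkt}, then the rule $\pi_a=q_az_a/S$ has choice probabilities $q$.
\end{lemma}

\paragraph{A common reference measure.} By Bayes' rule, the distribution of $\theta$ conditional on hiring $i$ is $(z_i/S)P$. The weight $q_i$, which carries the principal's statistical favoritism, has canceled. Every posterior is thus obtained from the single measure $P/S$, by tilting it with a factor $z_i$ that depends only on the winner's own productivity. The analyst sees that productivity, so he can undo the tilt:
\begin{equation}\label{eq:marg}
z_i^{-1}H_i\ \text{ is the $i$th marginal of the measure }P/S.
\end{equation}
All marginals of a measure have the same total mass. This observation gives Theorem~\ref{thm:test}.

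\paragraph{Recovering the skill distributions.} Once the penalties are known, so is the function $S$, up to scale. By \eqref{eq:marg}, the analyst then knows every marginal of $P/S$. Under independence this is enough.

\begin{lemma}\label{lem:schr}
Let $S:[0,1]^n\to(0,\infty)$ have a Lipschitz logarithm, and let $\nu_1,\dots,\nu_n$ be probability measures on $[0,1]$. There is exactly one product probability measure $F$ such that the probability measure proportional to $F/S$ has marginals $\nu_1,\dots,\nu_n$.
\end{lemma}

This is the multi-marginal Schr\"odinger system, whose solvability is known \citep{carlier20,dimarino20}. I include a short proof, which obtains $F$ from a concave maximization. The new step is the reduction of the identification problem to this system.

\paragraph{Other attention costs.} Take any posterior $\gamma$ at which a candidate is hired. One can construct a rival of known productivity $x$ against whom that posterior is optimal. An exact test must assign the same value to the candidate and to the rival. Hence $x$ can depend on $\gamma$ only through the distribution of the candidate's productivity. For small stakes, $x$ is the candidate's mean less a discount that is governed by the inverse Hessian of $c$. I show that the discount must be proportional to the variance, and this forces $c$ to be a multiple of negative entropy, up to an affine term.

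\section{Implications and discussion}\label{sec:disc}

\paragraph{Testing with an unknown attention cost.} Theorems~\ref{thm:test} and~\ref{thm:id} give sharp conclusions even when the analyst knows nothing about $\lambda$.

\begin{corollary}\label{cor}
Fix interior data.
\begin{enumerate}
\item[(i)] The values of $d_i-d_j$ consistent with the data, for some $P$ and $\lambda$, are exactly $\{m_\lambda(H_i)-m_\lambda(H_j):\lambda>0\}$.
\item[(ii)] The data establish prejudice against $i$ relative to $j$ if and only if $\int e^{-t\theta}dH_i<\int e^{-t\theta}dH_j$ for all $t>0$. This holds whenever $H_i\ne H_j$ and $H_i$ dominates $H_j$ in the first or second order.
\item[(iii)] If productivity is binary, then $d_i-d_j$ has the sign of $H_i(\{1\})-H_j(\{1\})$.
\end{enumerate}
\end{corollary}

Part (iii) does not extend to means of richer outcomes. Let productivity take the values $0$, $1/2$ and $1$, and let $\lambda=1/(2\ln2)$. The distributions $H_1=(.1,.7,.2)$ and $H_2=(.3,.1,.6)$ have means $.55$ and $.65$, but both have adjusted mean $1/2$. By Theorem~\ref{thm:id}, an unprejudiced principal can generate them together with any interior hiring rates. A group can thus be hired far less often, and perform better on average when hired, in the absence of prejudice.

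\paragraph{Self-fulfilling skill gaps.} Suppose that the recovered skill distributions differ. One would like to know whether the groups differ in their opportunities, or only in the incentives they face. Consider an \emph{investment game} in which each candidate picks a skill distribution $F$ from a common set, at a common cost $C(F)$, and receives a prize of one if hired. Productivities are drawn independently. As in \citet{el22}, the principal chooses her rule at the same time as the candidates invest.

Given $\lambda$ and interior data, Theorem~\ref{thm:id} delivers $F_1,\dots,F_n$, and with them the chance that $i$ is hired when his productivity is $t$:
\[
w_i(t)=\E[\,q_iz_i/S\mid\theta_i=t\,].
\]

\begin{proposition}\label{prop:arrow}
Fix $\lambda$ and interior data in which the $H_i$ are mutually absolutely continuous. The data arise in a Nash equilibrium of some investment game if and only if
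\begin{equation}\label{eq:cm}
\sum_i\int w_i\,dF_i\ \ge\ \sum_i\int w_i\,dF_{\sigma(i)}\qquad\text{for every permutation $\sigma$.}
\end{equation}
\end{proposition}

If \eqref{eq:cm} fails, then the candidates cannot have been identical ex ante. Take two binary candidates with success probabilities $\mu_1>\mu_2$, forced hiring and no prejudice. Lemmas 1 and 2 of \citet{el22} then reduce \eqref{eq:cm} to $\mu_1+\mu_2\ge1$. The assumption under which they obtain a discriminatory equilibrium has become an inequality that can be checked on the winners' records.

\paragraph{Measuring the attention cost.} By Theorem~\ref{thm:id}, a single data set on winners cannot identify $\lambda$. A random audit that also records the productivity of one rival can.

\begin{proposition}\label{prop:lambda}
Suppose that $q_i,q_j>0$ and that $\Delta=\theta_i-\theta_j$ is not almost surely constant. Then $t=1/\lambda$ is the only positive solution of
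\[
\E[e^{-t\Delta}\mid i\text{ hired}]\cdot\E[e^{t\Delta}\mid j\text{ hired}]=1 .
\]
\end{proposition}

\paragraph{Model discussions.} Theorem~\ref{thm:test} allows arbitrary correlation across candidates. It also survives the pooling of candidates who share a penalty, because $\int e^{-\theta/\lambda}dH$ is linear in $H$. Independence is needed only to recover the skill distributions.

Three limitations remain. First, $\lambda$ must be the same in all the decisions that are pooled. Second, the measured outcome must be what the principal values, since any other systematic benefit from hiring a group is absorbed into its penalty. Third, the test does not separate prejudice from mistaken beliefs, an identification problem stressed by \citet{bohren25}. Suppose that the principal's prior has the right null sets but leads her to expect hiring rates $\tilde q$ instead of $q$. The calculation behind \eqref{eq:marg} then gives $m_\lambda(H_i)=d_i+\lambda\ln(q_i/\tilde q_i)+\text{constant}$. A group that wins more often than she expects looks like a group she dislikes.

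\section{Extension: free signals and multiple hires}\label{sec:ext}

Employers learn some things for free, and what they learn may be more precise for one group than for another. Let the principal observe a signal $s$, drawn from a finite set and arbitrarily correlated with $\theta$, before she allocates attention. The analyst does not see $s$, which may also describe the quality of the applicant pool. The principal then hires a team $T$ from a family of sets that is closed under taking subsets. She earns $\sum_{i\in T}(\theta_i-d_i)$ and pays $\lambda I(\theta;T\mid s)$. Let $H_i$ be the distribution of $\theta_i$ conditional on $i\in T$, pooled over signals and teams.

Some restriction is needed, because free signals and prohibitive attention costs lead back to Proposition~\ref{prop:exo}. Say that hiring $i$ as part of $T$ after signal $s$ is \emph{in doubt} if $T\setminus\{i\}$ is also chosen with positive probability after $s$. With one position, this means only that the free signal leaves some chance that nobody is hired.

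\begin{theorem}\label{thm:ext}
Under any optimal strategy, suppose that $i$ is hired with positive probability, and that at most a fraction $\varepsilon<1$ of his hires are not in doubt. Then
\[
m_\lambda(H_i)+\lambda\ln(1-\varepsilon)\ \le\ d_i\ \le\ m_\lambda(H_i).
\]
\end{theorem}

When all hires are in doubt, the test is exact, however the free signals differ across groups. Infra-marginality survives only through the hires that were not in doubt, and their share bounds its size.

\section{Related literature}\label{sec:lit}

\paragraph{Tests for prejudice.} \citet{kpt01} are the closest predecessors in spirit. In their model of vehicle searches, motorists adjust until average and marginal success rates coincide. Here it is the principal's attention that adjusts. Candidates' behavior is unrestricted, outcomes need not be binary, and candidates compete with each other.

\citet{anwar06} compare groups of decision makers. \citet{arnold18} use the random assignment of judges to reach the margin, and \citet{canay24} examine the assumptions that such marginal tests require. \citet{gaebler25} combine decision rates with outcomes under a monotone likelihood ratio condition. \citet{martin22} and \citet{bharadwaj24} allow arbitrary signals. The former use the outcomes of rejected candidates and the latter use wage distributions; \citet{onuchic25} surveys both. Relative to these two papers, I assume more about where information comes from, and in return obtain point identification, given $\lambda$, from winners alone.

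\paragraph{Attention and discrimination.} \citet{bartos16} document that attention differs across groups. \citet{fsw23} study a rationally inattentive screener who judges candidates one at a time. With one binary candidate, the posteriors of a screener who acquires information do not depend on her prior \citep{cd13}. The validity of comparing success rates in that case follows from this invariance, and I do not claim it as new. The competitive setting, and the treatment of attention and investment as jointly determined, come from \citet{el22}, who do not consider testing or identification.

\paragraph{Rational inattention.} The cost function is that of \citet{sims03}. Theorem~\ref{thm:test} and Proposition~\ref{prop:lambda} are short consequences of the invariant likelihood ratio property of \citet{cd13}. That property is stated for data in which the whole state is observed. The point of Theorem~\ref{thm:test} is that one of its implications involves the winner's outcome only. \citet{kristensen26} study the identification of rational inattention models of discrete choice. \citet{engh26} relates the decision maker's own problem to Schr\"odinger bridges, whereas here such a system solves the analyst's inverse problem.

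Theorem~\ref{thm:id} is an attention-based counterpart to identification in the Roy model \citep{heckman90}. Theorem~\ref{thm:nec} is akin to the characterizations of entropy through invariance in \citet{jiao14} and \citet{cdl22}, with the invariance now derived from the existence of a test. Proposition~\ref{prop:arrow} applies the cyclical monotonicity argument of \citet{rochet87}.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Useful lemmas and their proofs}

\paragraph{Proof of Lemma~\ref{lem:logit}.} For $r\in\Delta(\A)$, let $S_r=\sum_ar_az_a$, $W(r)=\lambda\E\ln S_r$ and $\pi^r_a=r_az_a/S_r$. Write $\KL$ for relative entropy. A rule $\pi$ with choice probabilities $q$ earns
\begin{equation}\label{eq:pay}
\lambda\,\E\sum_a\pi_a\ln\frac{q_az_a}{\pi_a}=W(q)-\lambda\,\E\,\KL(\pi\,\|\,\pi^q).
\end{equation}
If $\pi^r$ has choice probabilities $q$, the left side of \eqref{eq:pay} shows that it earns $W(r)+\lambda\KL(q\|r)\ge W(r)$. The optimal value is therefore $\max W$. By \eqref{eq:pay}, $\pi$ is optimal if and only if $\pi=\pi^q$ almost surely and $q$ maximizes $W$.

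The function $W$ is concave, with $\partial_aW(q)=\lambda\E[z_a/S_q]$ and $\sum_aq_a\partial_aW(q)=\lambda$. Thus $q$ maximizes it if and only if \eqref{eq:kkt} holds. Finally, \eqref{eq:kkt} implies $\E[\pi^q_a]=q_a$. \qed

\paragraph{Proof of Lemma~\ref{lem:schr}.} \emph{Existence.} Let $L$ be a Lipschitz constant of $\ln S$, and let $\nu=\nu_1\otimes\dots\otimes\nu_n$. For continuous functions $\varphi_1,\dots,\varphi_n$ on $[0,1]$, define
\[
J(\varphi)=\sum_i\int\varphi_i\,d\nu_i-\ln\int S^{-1}e^{\sum_j\varphi_j(\theta_j)}\,d\nu,
\qquad
\hat\varphi_i(\theta_i)=-\ln\int S^{-1}e^{\sum_{j\ne i}\varphi_j(\theta_j)}\,d\nu_{-i}.
\]
The function $\hat\varphi_i$ is $L$-Lipschitz, and
\begin{equation}\label{eq:jensen}
J(\hat\varphi_i,\varphi_{-i})-J(\varphi)=\ln\int e^{\varphi_i-\hat\varphi_i}\,d\nu_i-\int(\varphi_i-\hat\varphi_i)\,d\nu_i\ \ge0 .
\end{equation}
By Jensen's inequality, equality holds only if $\varphi_i-\hat\varphi_i$ is constant $\nu_i$-almost everywhere.

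Replace the $\varphi_i$ by $\hat\varphi_i$ one at a time, and note that adding constants does not change $J$. It follows that the supremum of $J$ equals its supremum over $L$-Lipschitz functions vanishing at zero. This set is compact in the uniform norm and $J$ is continuous, so a maximizer $\varphi$ exists. At the maximizer, \eqref{eq:jensen} is an equality for every $i$.

Let $F_i$ be the probability measure proportional to $e^{\varphi_i}\nu_i$. The $i$th marginal of $F/S$ is proportional to $e^{\varphi_i-\hat\varphi_i}\nu_i$, and hence to $\nu_i$.

\emph{Uniqueness.} Let $F$ and $F'$ be solutions, and let $M$ and $M'$ be the probability measures proportional to $F/S$ and $F'/S$. Since $S$ is bounded away from zero and infinity, so are the densities $d\nu_i/dF_i$ and $d\nu_i/dF_i'$. Hence $\rho_i=\ln(dF_i/dF'_i)$ is bounded, and $\ln(dM/dM')=\sum_i\rho_i(\theta_i)+\text{constant}$. The measures $M$ and $M'$ have the same marginals, so
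\[
\KL(M\|M')+\KL(M'\|M)=\sum_i\int\rho_i(\theta_i)\,d(M-M')=0 .
\]
Thus $M=M'$. Multiplying by $S$ and normalizing gives $F=F'$. \qed

\subsection{Proofs of theorems and propositions}

\paragraph{Proof of Proposition~\ref{prop:exo}.} Let $x_i$ be the mean of $H_i$, and label the candidates so that $x_i-d_i$ is nonincreasing in $i$. Independently across candidates, let $i$ pass an exam with probability $q_i/\sum_{j\ge i}q_j$. His productivity is drawn from $H_i$ if he passes and is zero if he fails. The principal sees who has passed. Candidate $n$ always passes.

A candidate $i$ who passes is preferred to any $j$ who fails, because $x_i-d_i>-d_j$. It is therefore optimal to hire the first candidate who passes. This is $i$ with probability $q_i$, and his productivity then has distribution $H_i$. \qed

\paragraph{Proof of Theorem~\ref{thm:test}.} Let $q_i>0$. By Lemma~\ref{lem:logit}, the distribution of $\theta$ conditional on hiring $i$ is $(z_i/S)P$. Since $z_i$ depends only on $\theta_i$, this proves \eqref{eq:marg}. Taking total masses,
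\[
e^{d_i/\lambda}\int e^{-\theta/\lambda}\,dH_i=\E[1/S].
\]
Hence $m_\lambda(H_i)=d_i+b$ with $b=-\lambda\ln\E[1/S]$. If $q_0>0$, then \eqref{eq:kkt} and $z_0=1$ give $\E[1/S]=1$, so $b=0$. \qed

\paragraph{Proof of Theorem~\ref{thm:id}.} Set $d_i=m_\lambda(H_i)$, and define $z_a$ and $S=\sum_aq_az_a$ from these penalties and the observed $q$. Then $\ln S$ is Lipschitz, and $\nu_i=z_i^{-1}H_i$ is a probability measure.

\emph{Uniqueness.} By Theorem~\ref{thm:test}, any penalties that generate the data equal $d$ up to a common constant. The constant is zero if option $0$ is available. If hiring is forced, the constant does not affect behavior and can be set to zero. By \eqref{eq:marg}, $P/S$ has marginals $\nu_i$. Lemma~\ref{lem:schr} allows at most one such product distribution.

\emph{Existence.} Let $P$ be the product distribution given by Lemma~\ref{lem:schr}, and let $Z=\E[1/S]$. The $i$th marginal of $P/S$ is $Z\nu_i$, so
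\[
\E[z_i/S]=Z\int z_i\,d\nu_i=Z\qquad\text{for every candidate $i$.}
\]
If option $0$ is available, then $\E[z_0/S]=Z$ as well. Since $\sum_aq_a\E[z_a/S]=1$, it follows that $Z=1$. Thus \eqref{eq:kkt} holds, and the rule $\pi_a=q_az_a/S$ is optimal and has choice probabilities $q$. Conditional on hiring $i$, the distribution of $\theta_i$ is $z_i\nu_i=H_i$. \qed

\paragraph{Proof of Theorem~\ref{thm:nec}.} Suppose first that $c$ has the stated form. The cost of a signal is then $\lambda$ times its mutual information with the state. Any optimal strategy induces an optimal rule, and the proof of Theorem~\ref{thm:test} shows that $m_\lambda$ is an exact test.

Conversely, let $\Phi$ be an exact test. For interior $\gamma\in\Delta(\Omega)$, let $\alpha(\gamma)\in\mathbb R^\Omega$ represent the tangent plane to $c$ at $\gamma$. Thus $\alpha(\gamma)\cdot r\le c(r)$ on the simplex, with equality at $r=\gamma$.

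\emph{Step 1: a rival of known productivity.} Fix an interior $\gamma$ and $u\in[0,1]^\Omega$. For $t\in(0,1]$, let
\[
x_t=\min_{r\in\Delta(\Omega)}\{t\,r\cdot u+c(r)-\alpha(\gamma)\cdot r\}\in[0,t].
\]
The Hessian at $\gamma$ is positive definite, so for small $t$ the minimizer $p$ is interior and within $O(t)$ of $\gamma$. The first-order condition says that $tu+\alpha(p)-\alpha(\gamma)$ is a constant vector. Its inner product with $p$ is $x_t$. Hence
\[
\beta:=tu-\alpha(\gamma)=x_t\mathbf 1-\alpha(p).
\]

Consider the contest with $u_1=tu$, $u_2=x_t\mathbf1$ and prior $p_0=(\gamma+p)/2$. For every posterior $r$ and either candidate $a$, we have $r\cdot u_a-c(r)\le r\cdot\beta$. Equality holds for candidate 1 at $\gamma$ and for candidate 2 at $p$. Posteriors average to $p_0$, so no strategy earns more than $p_0\cdot\beta+c(p_0)$. This bound is attained by inducing $\gamma$ and $p$ with equal probability, hiring 1 at $\gamma$ and 2 at $p$. Exactness now gives
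\begin{equation}\label{eq:ce}
\Phi(\text{distribution of $tu$ under $\gamma$})=\Phi(\delta_{x_t}).
\end{equation}
The map $x\mapsto\Phi(\delta_x)$ is one-to-one. Thus two pairs $(\gamma,u)$ that give $u$ the same distribution have the same $x_t$ for all small $t$.

\emph{Step 2: small stakes.} Let $h_\gamma$ be the Hessian quadratic form of $c$ at $\gamma$, defined on the vectors $\eta$ whose coordinates sum to zero. Put
\[
Q_\gamma(u)=\max_\eta\{2\eta\cdot u-h_\gamma(\eta)\}=u^\top\Sigma(\gamma)u .
\]
The matrix $\Sigma(\gamma)$ is symmetric, is continuous in $\gamma$, and satisfies $\Sigma(\gamma)\mathbf1=0$. Also, $Q_\gamma(u)>0$ for nonconstant $u$. A second-order expansion gives
\[
x_t=t\,\gamma\cdot u-\tfrac12t^2Q_\gamma(u)+o(t^2).
\]
By Step 1, $Q_\gamma(u)$ depends only on the distribution of $u$ under $\gamma$. In particular, there is a continuous $v:(0,1)\to\mathbb R$ such that $Q_\gamma(\mathbf 1_E)=v(\gamma(E))$ for every interior $\gamma$ and every nonempty proper subset $E$ of $\Omega$.

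\emph{Step 3: the discount is a variance.} For $x,y>0$ with $x+y<1$, let $B(x,y)=\frac12[v(x+y)-v(x)-v(y)]$. For disjoint nonempty events $E$ and $E'$ that do not exhaust $\Omega$, polarization gives
\[
\mathbf1_E^\top\Sigma(\gamma)\mathbf1_{E'}=B(\gamma(E),\gamma(E')).
\]
Because $|\Omega|\ge4$, any $x,y,y'>0$ with $x+y+y'<1$ are the probabilities of three distinct states under some interior $\gamma$. Bilinearity then yields $B(x,y+y')=B(x,y)+B(x,y')$. By continuity, $B(x,y)=y\,g(x)$ for some function $g$. Symmetry of $B$ gives $g(x)/x=g(y)/y$ whenever $x+y<1$. Taking $y$ small shows that $B(x,y)=-kxy$ for a constant $k$.

The off-diagonal entries of $\Sigma(\gamma)$ are therefore $-k\gamma_\omega\gamma_{\omega'}$, and its rows sum to zero. Hence $Q_\gamma(u)=k\,\mathrm{Var}_\gamma(u)$, and $k>0$. By conjugate duality,
\[
h_\gamma(\eta)=\max_u\{2\eta\cdot u-k\,\mathrm{Var}_\gamma(u)\}=\frac1k\sum_\omega\frac{\eta_\omega^2}{\gamma_\omega}.
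\]
This is the Hessian of $\lambda\sum_\omega p_\omega\ln p_\omega$ with $\lambda=1/k$. The difference between $c$ and that function is thus affine on the interior, and by continuity on the whole simplex.

\emph{Step 4: uniqueness of the test.} For such a cost, $c(r)-\alpha(\gamma)\cdot r=\lambda\KL(r\|\gamma)$. At $t=1$, the minimizer in Step 1 is proportional to $\gamma e^{-u/\lambda}$, and so is interior. The minimum is $m_\lambda(H)$, where $H$ is the distribution of $u$ under $\gamma$. Every $H$ with at most $|\Omega|$ support points arises in this way. By \eqref{eq:ce}, $\Phi(H)=\Phi(\delta_{m_\lambda(H)})$. \qed

\paragraph{Proof of Corollary~\ref{cor}.} Theorem~\ref{thm:test} shows that $d_i-d_j$ lies in the stated set, and Theorem~\ref{thm:id} shows that every element is attained. This proves (i) and the equivalence in (ii). For $\theta\in[0,1]$,
\[
e^{-t\theta}=e^{-t}+te^{-t}(1-\theta)+\int_0^1t^2e^{-tx}(x-\theta)^+\,dx .
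\]
Under either dominance relation, $\int(x-\theta)^+dH_i\le\int(x-\theta)^+dH_j$ for all $x\in[0,1]$. If $H_i\ne H_j$, the inequality is strict on an interval of $x$. This proves the rest of (ii). Part (iii) holds because, for binary productivity, $m_\lambda(H)$ is strictly increasing in $H(\{1\})$. \qed

\paragraph{Proof of Proposition~\ref{prop:arrow}.} In any equilibrium that generates the data, the skill distributions are those of Theorem~\ref{thm:id}, and the rule is almost surely that of Lemma~\ref{lem:logit}. Each $F_i$ has the same null sets as $H_i$, so the $F_i$ are mutually absolutely continuous. A deviation by $i$ to $F_j$ therefore yields $\int w_i\,dF_j-C(F_j)$. Summing the conditions that $i$ does not gain from $F_{\sigma(i)}$ gives \eqref{eq:cm}.

Conversely, \eqref{eq:cm} says that the identity solves the assignment problem with values $\int w_i\,dF_j$. By linear programming duality, there are numbers $U_i$ and $C_j$ with $U_i+C_j\ge\int w_i\,dF_j$, and with equality when $i=j$. Let every distribution on $[0,1]$ be feasible, and set
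\[
C(F)=\max_i\Big\{\int w_i\,dF-U_i\Big\}.
\]
Then $C(F_j)=C_j$. Against the rule $\pi_a=q_az_a/S$ and the rivals' distributions, candidate $i$ earns at most $U_i$, and he earns exactly $U_i$ by choosing $F_i$. The rule is a best response by Theorem~\ref{thm:id}. \qed

\paragraph{Proof of Proposition~\ref{prop:lambda}.} By Lemma~\ref{lem:logit}, $\E[z_j/z_i\mid i\text{ hired}]=\E[z_j/S]=1$, and likewise with $i$ and $j$ exchanged. The penalties cancel when these two equations are multiplied, so $t=1/\lambda$ is a solution.

Both conditional distributions have the same null sets as $P$, so $\Delta$ is nonconstant under each. The logarithm of the product is therefore strictly convex in $t$. It vanishes at $t=0$, and so it has at most one positive root. \qed

\paragraph{Proof of Theorem~\ref{thm:ext}.} Apply Lemma~\ref{lem:logit} after each signal $s$ of positive probability, with teams as the options and $z_T=\prod_{i\in T}z_i$. If $T$ contains $i$ and is chosen with positive probability after $s$, then
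\[
\E[z_i^{-1}\mid T,s]=\E[z_{T\setminus\{i\}}/S\mid s].
\]
The team $T\setminus\{i\}$ is feasible. By \eqref{eq:kkt}, the right side lies in $(0,1]$, and it equals one when the hire is in doubt. Averaging over all the hires of $i$ gives
\[
1-\varepsilon\ \le\ \int z_i^{-1}\,dH_i=\exp\!\big((d_i-m_\lambda(H_i))/\lambda\big)\ \le\ 1 .
\]
Taking logarithms completes the proof. \qed

\end{document}
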